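\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\A}{\mathcal A}
\newcommand{\La}{\Lambda}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\mathrm d}
\newcommand{\rr}{\mathfrak r}
\newcommand{\pp}{\mathfrak p}
\newcommand{\uu}{\mathfrak u}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{From Calabi-Yau objects to Calabi-Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

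\begin{abstract}
Cibils and Zhang asked whether a triangulated category is Calabi-Yau (CY) once all its objects are $d$-CY. We determine how much naturality has to be added. Over an algebraically closed field of characteristic zero, an Ext-finite category with a Serre functor is $d$-CY if and only if all its finite chains of morphisms are $d$-CY. Chains of bounded length never suffice, whatever the field and the integer $d$. The criterion fails in every positive characteristic, and it fails without Ext-finiteness. In particular, over every field there is a non-symmetric local Frobenius algebra all of whose perfect complexes are CY. We also give a closed formula for the CY dimensions of the minimal CY modules over self-injective Nakayama algebras.
\end{abstract}

\maketitle

\section{\bf Introduction}

A triangulated category with Serre functor $F$ is Calabi-Yau (CY), in the sense of Kontsevich [Ko], if $F\cong[d]$ for some integer $d$. Cibils and Zhang [CZ] studied the objects $X$ with $FX\cong X[d]$, which we call $d$-CY objects. They characterized the indecomposable ones by Auslander-Reiten triangles ([CZ], Theorem 3.2), and classified the CY modules of self-injective Nakayama algebras (Theorems 5.5 and 6.1). For these algebras the stable category is CY as soon as all its objects are $d$-CY, and they asked whether this holds in general.

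Later work on algebras of finite type shows that it does not. Dugas [Du] observed that $F$ and $[d]$ may agree on objects without being isomorphic. Ivanov and Volkov ([IV], Table 1) proved that the stable category of type $(D_n,r,2)$, with $r$ even and prime to $n-1$, is CY only in characteristic $2$. The action of $F$ and $[1]$ on objects does not depend on the characteristic, so this gives a negative answer in characteristic $\ne2$. It leaves open how far the CY property of a category is from that of its objects, and what could bridge the gap.

We settle this by passing from objects to \emph{chains} $X_0\to X_1\to\cdots\to X_n$. A chain is $d$-CY if its images under $F$ and $[d]$ are isomorphic diagrams. No compatibility between different chains is required, and length $n=0$ is the case considered in [CZ]. Our main result is that \emph{over an algebraically closed field of characteristic $0$, an Ext-finite category is $d$-CY if and only if all its chains are $d$-CY} (Theorem 3.2). It is sharp in three respects.
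\begin{itemize}
\item For every field and all $d\in\mathbb Z$, $n\ge0$, there is an Ext-finite category which is not CY, although all its chains of length $\le n$ are $d$-CY. In characteristic $0$ it is not even fractionally CY (Theorem 5.1(i)).
\item In characteristic $0$, Ext-finiteness cannot be omitted (Theorem 5.1(ii)).
\item Over every field of characteristic $p>0$, there is an Ext-finite category which is not CY, although all its chains are $0$-CY (Theorem 6.1).
\end{itemize}
For $d=0$ the examples are the categories of perfect complexes over finite-dimensional local Frobenius algebras. In $\S7$ we replace the inequality for the CY dimension in [CZ], Theorem 5.5, by an equality. This supplies the formula sought in Remark 5.6 there.

The proof of Theorem 3.2 uses Williams' strong shift equivalence [W]. Lemmas 3.4--3.6 are a graded counterpart of the link between this relation and $K_1$ of polynomial rings, due to Boyle and Schmieding [BoS]. They rely on the classical linearization trick of Higman, and the logarithm enters as in Goodwillie's theorem [G]. Our algebras are Hochschild extensions, whose possible non-symmetry was studied in [OTY]. The obstruction in characteristic $p$ is the torsion class of Hesselholt and Rains, shown to be non-zero by Schedler [S]. We prove what we need from these four sources directly.

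Two questions remain. We do not know whether Theorem 3.2 holds over all fields of characteristic $0$. Nor do we know whether CY objects alone suffice for the perfect derived category of a smooth and proper dg algebra.

\section{\bf Background and preliminaries}

\subsection{} Throughout, $k$ is a field and $\A$ is an essentially small Hom-finite Krull-Schmidt triangulated $k$-category with a Serre functor $F$ ([BK], [RV]). Thus there are linear forms $\tr_X\colon\Hom(X,FX)\to k$ such that $(a,f)\mapsto\tr_X(af)$ is a perfect pairing of $\Hom(X',FX)$ with $\Hom(X,X')$, and
\[\tr_X(af)=\tr_{X'}(F(f)a).\]
We treat $[1]$ as an automorphism. As in [CZ], $\A$ is \emph{$d$-CY} if $F\cong[d]$ as $k$-linear functors, and \emph{CY} if this holds for some $d$. It is \emph{fractionally CY} if $F^m\cong[e]$ for some $m\ge1$ and $e\in\mathbb Z$. It is \emph{Ext-finite} if $\bigoplus_m\Hom(X,X'[m])$ is finite-dimensional for all $X,X'$.

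A \emph{chain of length $n$} is a sequence of morphisms $f_i\colon X_i\to X_{i+1}$, $0\le i<n$. It is \emph{$d$-CY} if there are isomorphisms $\varphi_i\colon X_i[d]\to FX_i$ with $F(f_i)\varphi_i=\varphi_{i+1}f_i[d]$.

\subsection{} For $\varphi\colon X[d]\to FX$, put $\lambda_\varphi(u)=\tr_X(\varphi u)$. By Serre duality, $\varphi\mapsto\lambda_\varphi$ is a bijection onto the linear forms on $\Hom(X,X[d])$. Given also $\varphi'\colon X'[d]\to FX'$ and $f\colon X\to X'$, we have $F(f)\varphi=\varphi'f[d]$ if and only if
\begin{equation}\label{nat}
\lambda_\varphi(gf)=\lambda_{\varphi'}(f[d]g)\qquad\text{for all }g\colon X'\to X[d].
\end{equation}
Indeed, the two sides are $\tr_{X'}(F(f)\varphi g)$ and $\tr_{X'}(\varphi'f[d]g)$.

\subsection{} Let $k$ be algebraically closed and $Y$ an indecomposable $d$-CY object. By [CZ], Theorem 3.2, there is an Auslander-Reiten triangle
\[Y[d-1]\longrightarrow Z\longrightarrow Y\xrightarrow{\ h_Y\ }Y[d].\]
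The composite of $h_Y$ with a radical morphism, on either side, is zero. Since $\Hom(Y,Y[d])$ is dual to the local algebra $\End(Y)$, its socle over $\End(Y)$ and its socle over $\End(Y[d])$ both equal $kh_Y$. Consequently $\varphi\colon Y[d]\to FY$ is invertible if and only if $\lambda_\varphi(h_Y)\ne0$.

\section{\bf Calabi-Yau chains}

Here $k$ is algebraically closed. We first express the CY property of $\A$ in terms of the morphisms $h_Y$, and then turn any failure of it into a chain.

\subsection{} Let $Y,Y'$ range over representatives of the indecomposables. Denote by $\mathcal C$ the quotient of $\bigoplus_Y\Hom(Y,Y[d])$ by the span of the \emph{commutators} $gf-f[d]g$, where $f\colon Y\to Y'$ and $g\colon Y'\to Y[d]$. The following is a categorical form of the classical test for a local Frobenius algebra to be symmetric.

\begin{prop}
Assume that all objects of $\A$ are $d$-CY. Then $\A$ is $d$-CY if and only if no $h_Y$ vanishes in $\mathcal C$.
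\end{prop}

\begin{proof}
By 2.2 and 2.3, natural isomorphisms $[d]\to F$ correspond to linear forms on $\mathcal C$ which are non-zero on every $h_Y$. This proves necessity.

Assume that no $h_Y$ vanishes in $\mathcal C$, and let $\Hom(Y,Y')\ne0$. Then $\Hom(Y',Y[d])$ is non-zero, so it contains some $g\ne0$ annihilated by the radicals of both $\End(Y')$ and $\End(Y[d])$. Choose $f\colon Y\to Y'$ with $gf\ne0$. By 2.3 we have $gf\in k^\times h_Y$ and $f[d]g\in kh_{Y'}$. Hence $h_Y$ and $h_{Y'}$ span the same line in $\mathcal C$. Now $\mathcal C$ is a direct sum indexed by the classes of the equivalence relation generated by $\Hom(Y,Y')\ne0$. On each summand, take a form which is non-zero on this line.
\end{proof}

\subsection{} A \emph{graded map} $a\colon X\to X'$ is a finite formal sum of morphisms $a_m\in\Hom(X,X'[md])$, $m\in\mathbb Z$, where $a_m$ has degree $m$. The product of homogeneous graded maps is $ba=b[md]\circ a$ if $a$ has degree $m$. We call $a$ \emph{positive} if $a_m=0$ for $m\le0$. The identity morphism gives an invertible graded map $\iota\colon X\to X[-d]$ of degree one. For an object $X$, put
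\[E=\bigoplus_{m\ge0}\Hom(X,X[md]),\qquad \rr=\bigoplus_{m\ge0}\operatorname{rad}(X,X[md]).\]
Then $\rr$ is an ideal of the algebra $E$. It is nilpotent if $d=0$, if $\A$ is Ext-finite, or if $\A$ has finitely many indecomposables.

\begin{thm}
Let $k$ be algebraically closed of characteristic $0$. Assume that $\A$ is Ext-finite or, more generally, that $\rr$ is nilpotent for every $X$. Then $\A$ is $d$-CY if and only if every chain in $\A$ is $d$-CY.
\end{thm}

\subsection{} For graded endomorphisms $u,u'$ of degree one, write $u\rightsquigarrow u'$ if $u=gf$ and $u'=fg$, with $f$ of degree zero and $g$ of degree one. Let $\sim$ be the equivalence relation generated by $\rightsquigarrow$. Conjugation by an isomorphism of degree zero preserves the classes. Under $\oplus$ the classes form a commutative monoid $\mathcal S$, whose zero contains the zero endomorphism of every object.

\begin{lem}
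If $Y$ is an indecomposable $d$-CY object and $h_Y\sim0$, then some chain starting at $Y$ is not $d$-CY.
\end{lem}

\begin{proof}
Call $u$ null if there is a sequence $u=u_0\rightsquigarrow\cdots\rightsquigarrow u_n$ ending on the zero object. Suppose $u\rightsquigarrow u'$. If $u'$ is null, so is $u$. Also $u'=f[d]\circ g\rightsquigarrow g[d]\circ f[d]=u[d]$, so if $u$ is null then $u'$ is null. Thus nullity depends only on the class, and $h_Y$ is null.

The degree zero factors in a sequence for $h_Y$ form a chain $Y\to X_1\to\cdots\to X_n=0$. If it were $d$-CY, then \eqref{nat} would give $\lambda_{\varphi_0}(h_Y)=\lambda_{\varphi_1}(u_1)=\dots=0$, contrary to 2.3.
\end{proof}

\begin{lem}
Let $u,v,w$ have degree one. If $u$ or $v$ is nilpotent, then $\smat uw0v\sim u\oplus v$.
\end{lem}

\begin{proof}
Interchanging two factors gives
\[\mat uw0v=\mat100{v\iota^{-1}}\mat uw0\iota\sim\mat u{wv\iota^{-1}}0{\iota v\iota^{-1}}.\]
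After $j$ such steps the upper right entry is $wv^j\iota^{-j}$. If $v^j=0$, the result is the same as for $w=0$. For nilpotent $u$, argue likewise with the factorization $\smat\iota w0v\smat{\iota^{-1}u}001$.
\end{proof}

In particular, a strictly triangular endomorphism of degree one is equivalent to $0$.

\subsection{} A \emph{realization} of a positive map $u\colon X\to X'$ is a graded map
\[U=\mat ABCN\colon X\oplus Z\longrightarrow X'\oplus Z\]
of degree one such that $u=A+\sum_{j\ge0}BN^jC$, where $N$ is strictly triangular for some decomposition of the auxiliary object $Z$.

Realizations exist. For large $l$, let $Z_0=\bigoplus_{j=1}^lX[-jd]$. Let $C_0=\iota\colon X\to X[-d]$, and let $N_0$ map each summand to the next by $\iota$ and the last one to zero. Put $A=u_1$, and let $B_0=u_{j+1}\iota^{-j}$ on $X[-jd]$. Call this realization $U_0$.

\begin{lem}
All realizations of a positive endomorphism $u$ are equivalent.
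\end{lem}

\begin{proof}
Given $U$, take $l$ so large that also $N^l=0$. Define $T\colon Z_0\to Z$, of degree zero, by $T=N^{j-1}C\iota^{-j}$ on $X[-jd]$. Then $TC_0=C$, $TN_0=NT$ and $BT=B_0$. So the substitution $z\mapsto z-Tz_0$ on $X\oplus Z\oplus Z_0$ conjugates
\[\begin{pmatrix}A&B&0\\C&N&0\\C_0&0&N_0\end{pmatrix}\quad\text{into}\quad
\begin{pmatrix}A&B&B_0\\0&N&0\\C_0&0&N_0\end{pmatrix}.\]
By Lemma 3.4 the first matrix is equivalent to $U$ and the second to $U_0$.
\end{proof}

Call a graded map $q$ \emph{regular} if $q_m=0$ for $m<0$ and $q_0$ is invertible. Let $[q]\in\mathcal S$ be the class of any realization of $1-q_0^{-1}q$. Multiplying $q$ on either side by an isomorphism of degree zero does not change $[q]$. If $u$ has degree one, then $[1-u]$ is the class of $u$.

\begin{lem}
$(i)$ If $M=\smat qba1$ is regular, then $[M]=[q-ba]$.

$(ii)$ If $a,b\in E$ and $b$ is positive, then $[1-ab]=[1-ba]$.

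$(iii)$ If $q,q'\in E$, $q_0=q'_0=1$ and $q'$ is a unit of $E$, then $[qq']=[q]+[q']$.
\end{lem}

\begin{proof}
$(i)$ Multiply $M$ on the left by $\smat1{-b_0}01$ and on the right by $\smat10{-a_0}1$. This preserves $q-ba$ and makes $a,b$ positive. After rescaling the first row we may also assume $q_0=1$.

Say $M$ acts on $X\oplus X'$. Realizations of $1-q$, $-a$ and $-b$, with auxiliary objects $Z_q,Z_a,Z_b$, combine to a realization $U$ of $1-M$. The block of $U$ on $Z_q\oplus Z_a\oplus X'\oplus Z_b$ is strictly triangular, because the only links between these four summands are $Z_a\to X'\to Z_b$. Taking their sum as auxiliary object, we see that $U$ also realizes $1-q+ba$.

$(ii)$ Apply $(i)$ to the conjugate matrices $\smat1ba1$ and $\smat1ab1$.

$(iii)$ Degree zero row and column operations turn $\smat q0{-1}{q'}$ into $\smat0q{-q'}1$, whose class is $[qq']$ by $(i)$. They also turn it into $M=\smat q0{q-1}{q'}$. Realizing the three non-zero entries of $1-M$ separately gives a block triangular realization of $1-M$. Its diagonal blocks are a realization $U$ of $1-q$, a strictly triangular block, and a realization $U'$ of $1-q'$.

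Since $q'$ is a unit, $1-U'$ has an inverse which is a finite sum of terms of degree $\ge0$. This inverse must be $\sum_jU'^j$, so $U'$ is nilpotent. Lemma 3.4 now gives $[M]=[q]+[q']$.
\end{proof}

\subsection{} {\bf Proof of Theorem 3.2.} Necessity is clear. Suppose that all chains, and hence all objects, are $d$-CY, but that $\A$ is not. By Proposition 3.1, some $h_Y$ is a sum of commutators $g_if_i-f_i[d]g_i$. Subtracting scalars from those $f_i$ which are endomorphisms, we may assume that every $f_i$ is radical. Let $X$ be the direct sum of the indecomposables involved, each taken once, and let $h\in E$ be $h_Y$ extended by zero. Then
\[h=\sum_i(g_if_i-f_ig_i)\in\rr,\]
and so $h^2=0$ by 2.3.

Let $\mathfrak n$ be the ideal of positive elements of $\rr$. By Lemma 3.6$(iii)$, the map $q\mapsto[q]$ is a homomorphism from the group $1+\mathfrak n=\exp\mathfrak n$ to $\mathcal S$. Let $H$ be its kernel.

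For $j\ge1$, let $K^j$ be the span of all $ab-ba$ with $a\in\rr^i$, $b\in\rr^{j-i}$, $0\le i\le j$ and $b$ positive; here $\rr^0=E$. These subspaces decrease, and vanish for large $j$. We prove $\exp K^j\subseteq H$ by descending induction on $j$.

Assume it for $j+1$. The Baker-Campbell-Hausdorff formula gives
\[\log(\exp y\,\exp z)\equiv y+z\pmod{K^{j+1}}\qquad\text{for }y,z\in\rr^j\cap\mathfrak n.\]
Hence $V=\{y\in\rr^j\cap\mathfrak n:\exp y\in H\}$ is stable under adding elements of $K^{j+1}$, and is therefore an additive group. For $a,b$ as in the definition of $K^j$, Lemma 3.6$(ii)$ shows that $(1-ba)(1-ab)^{-1}\in H$. Modulo $K^{j+1}$, the logarithm of this element is
\[\sum_{l\ge1}\frac{(ab)^l-(ba)^l}{l}\equiv ab-ba,\]
because $(ab)^l-(ba)^l$ is the commutator of $a$ and $b(ab)^{l-1}$. So $ab-ba\in V$. Scalars can be absorbed into $a$, so $K^j\subseteq V$. This completes the induction.

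Now $-h\in K^1$ and $\exp(-h)=1-h$. Thus $[1-h]=0$, that is, $h_Y\sim0$. Lemma 3.3 yields a chain which is not $d$-CY, a contradiction. \hfill$\blacksquare$

\section{\bf Chains over Hochschild extension algebras}

All our examples come from one construction, which we now describe. From here on $k$ is an arbitrary field, and $\epsilon=(-1)^d$.

\subsection{} Let $P$ be either $k\langle x,y\rangle$ with $r=xy-yx$, or $k\langle x,y,a,b\rangle$ with $r=xy-yx+ab-ba$. Let $\mm$ be the augmentation ideal. For $3\le N\le\infty$ put
\[I=(r)+\mm^N,\qquad B=P/I,\]
where $\mm^\infty=0$. Give the generators integer degrees such that $r$ is homogeneous of degree $d$. We require these degrees to be even if $d$ is even, and positive if $N=\infty$.

Let $B^*$ be the graded dual bimodule of $B$, regraded so that the augmentation $h\in B^*$ has degree $d$. Let $c(w)$ be the coefficient of the word $xy$ in $w\in P$. Since $c(r)=1$ and $c(\mm I+I\mm)=0$, we can define a graded algebra and a linear form on it by
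\[\La=(P\ltimes B^*)/\{(z,-c(z)h):z\in I\},\qquad \lambda(w,\psi)=c(w)+\psi(1).\]
The algebra $\La$ is graded local, with finite-dimensional homogeneous components. It contains $B^*$ as an ideal of square zero with quotient $B$, and $r=h$ in $\La$.

For $\psi\in B^*$ and $v\in\La$ we have $\lambda(v\psi)=\lambda(\psi v)=\psi(v)$. Hence $\lambda(vw)$ is a perfect pairing $\La_m\times\La_{d-m}\to k$. Define the Nakayama automorphism $\nu=1+\delta$ by $\lambda(vw)=\lambda(\nu(w)v)$. Then
\begin{equation}\label{delta}
\lambda(\delta(w)v)=\lambda(vw-wv),\qquad\delta(\La)\subseteq B^*,\qquad\delta(B^*)=0.
\end{equation}

\subsection{} Let $\A(\La)$ be the homotopy category of dg right $\La$-modules $(X,D)$ which are free of finite rank as graded modules. It is triangulated and Hom-finite. It is Krull-Schmidt, because idempotents lift to the finite-dimensional algebras of closed endomorphisms of degree zero, and graded summands of free modules are free. If $N<\infty$ it is Ext-finite. If the grading is trivial, it is $K^b(\operatorname{proj}\La)$.

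Write maps as matrices in homogeneous bases $(e_j)$, and put
\[\Tr v=\sum_j(-1)^{(d+1)|e_j|}v_{jj}.\]
This is the supertrace for even $d$ and the ordinary trace for odd $d$. For $f$ of degree zero, our parity assumption gives
\begin{equation}\label{cyc}
\lambda\Tr(vf)=\lambda\Tr(\nu(f)v),\qquad \lambda\Tr(vD)=-\epsilon\,\lambda\Tr(\nu(D)v).
\end{equation}
Let $X^\nu=(X,\nu(D))$. By the second identity, $\lambda\Tr$ vanishes on the boundaries in $\Hom^d(X,X^\nu)$. So the perfect pairing $\lambda\Tr(vf)$ between the complexes $\Hom^\bullet(X',X^\nu)$ and $\Hom^\bullet(X,X')$ induces a perfect pairing on cohomology. By the first identity, $FX=X^\nu[d]$ is a Serre functor.

\begin{lem}
If $F^m\cong[e]$, then $e=md$. If $x$ (and $a$, when present) has degree zero, then $\A(\La)$ is not CY.
\end{lem}

\begin{proof}
Evaluate at the object $\La$. Homogeneous units have degree zero, which gives the first claim. The component at $\La$ of an isomorphism $[d]\to F$ is a unit $\gamma\in\La_0$. By \eqref{nat}, the form $v\mapsto\lambda(\gamma v)$ vanishes on $[\La_0,\La_d]$, which contains $r=h$. But $\lambda(\gamma h)\ne0$.
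\end{proof}

\subsection{} An \emph{$n$-flag} is an object $(X,D)$ with dg submodules $X_0\subseteq\dots\subseteq X_n=X$, each spanned by part of a fixed homogeneous basis. Put $X_{-1}=0$. Over any ring, let $\pp$ denote the matrices of the shape that preserves every $X_i$, and $\uu$ those of the shape that sends every $X_i$ into $X_{i-1}$. Thus $D\in\pp$ and $\uu^{n+1}=0$.

\begin{lem}
Suppose that the following holds for every $n$-flag and every matrix $s$ of degree $d-1$ over $\La$: if $u=Ds+\epsilon sD$ lies in $\uu$ modulo $B^*$, then $\lambda\Tr u=0$. Then every chain of length $\le n$ in $\A(\La)$ is $d$-CY.
\end{lem}

\begin{proof}
It suffices to treat length $n$. Using mapping cylinders, we may assume that the chain consists of the inclusions of an $n$-flag. We seek $\sigma\in\pp$ of degree zero, with entries in $B^*$, such that
\begin{equation}\label{lin}
\sigma D-D\sigma=\delta(D).
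\end{equation}
Since $(B^*)^2=0$, the matrix $1+\sigma$ is then an isomorphism $X\to X^\nu$ preserving the flag, as required.

Every linear form on the degree one matrices with entries in $B^*$ is $w\mapsto\lambda\Tr(ws)$ for some $s$ of degree $d-1$. Suppose that this form vanishes on all $\sigma D-D\sigma$. By \eqref{cyc}, this says that $\lambda\Tr(\sigma u)=0$ for all $\sigma$ as above. So $u\in\uu$ modulo $B^*$. Using \eqref{cyc} again,
\[\lambda\Tr(\delta(D)s)=\lambda\Tr(\nu(D)s)-\lambda\Tr(Ds)=-\lambda\Tr u=0.\]
Hence \eqref{lin} has a solution.
\end{proof}

\section{\bf Chains of bounded length}

In this section $P=k\langle x,y\rangle$, so that $B=k[x,y]/(x,y)^N$.

\begin{thm}
$(i)$ Let $k$ be any field, $d\in\mathbb Z$ and $n\ge0$. Take $|x|=0$, $|y|=d$ and $N=12n+16$. Then $\A(\La)$ is Ext-finite and all its chains of length $\le n$ are $d$-CY, but it is not CY. If $\operatorname{char}k=0$, it is not fractionally CY.

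$(ii)$ Let $\operatorname{char}k\ne2$. Take $|x|=|y|=2$ and $N=\infty$. Then all chains in $\A(\La)$ are $4$-CY, but $\A(\La)$ is not CY.
\end{thm}

\subsection{} The main point is an estimate which is independent of the size of the matrices. A prime denotes $\dd/\dd t$. If $d$ is even, modules in the next lemma are $\mathbb Z/2$-graded, $D$ and $s$ are odd, and $\Tr$ is the supertrace. If $d$ is odd, there is no grading and $\Tr$ is the trace.

\begin{lem}
Let $R=k[[t]]$, and let $L_0\subseteq\dots\subseteq L_n=L$ be free $R$-modules of finite rank, each spanned by part of a basis of $L$. Let $D\in\pp$ and $s\in\End_R(L)$. Suppose that, modulo $t^{12n+16}$, we have $D^2\equiv0$ and $u=Ds+\epsilon sD\in\uu$. Then $\Tr(sD')\in t^3R$.
\end{lem}

\begin{proof}
Modulo $t^{12n+16}$ we have $uD\equiv DsD$, and hence $(Ds)^{n+1}D\equiv u^{n+1}D\equiv0$. Over $k((t))$ put
\[D_1=t^{-4n-8}D,\qquad s_1=t^{4n+4}s,\qquad M=\sum_{j=0}^n(D_1s_1)^jD_1L.\]
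Then $M\subseteq t^{-8n-8}L$, so $s_1^2M\subseteq L$. The congruences for $D^2$ and $(Ds)^{n+1}D$ give $D_1M\subseteq L$ and $D_1s_1M\subseteq M+L$. Therefore the lattice
\[\widetilde L=L+M+s_1M\]
is stable under $D_1$ and $s_1$, and $L\subseteq\widetilde L\subseteq t^{-8n-8}L$.

Choose a homogeneous basis of $\widetilde L$ adapted to the flag. Then $\widetilde L=\gamma L$ with $\gamma\in\pp$, where $\gamma^{-1}$ and $t^{8n+8}\gamma$ have entries in $R$. The matrices $\widetilde D=\gamma^{-1}D\gamma$ and $\widetilde s=\gamma^{-1}s\gamma$ have entries in $t^{4n+8}R$ and $t^{-4n-4}R$ respectively. Hence $\Tr(\widetilde s\widetilde D')\in t^3R$.

On the other hand, with $\eta=\gamma'\gamma^{-1}$ we have $\widetilde D'=\gamma^{-1}(D'+D\eta-\eta D)\gamma$, so
\[\Tr(\widetilde s\widetilde D')=\Tr(sD')+\epsilon\Tr(u\eta).\]
Here $\eta\in\pp$ has entries in $t^{-8n-9}R$, and $\Tr$ vanishes on $\uu\pp$. Thus $\Tr(u\eta)\in t^{4n+7}R$, and the lemma follows.
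\end{proof}

\subsection{} {\bf Proof of Theorem 5.1.} We verify the hypothesis of Lemma 4.2 whenever $N\ge12n+16$. This proves the assertions on chains in both $(i)$ and $(ii)$.

Reduce $D$ and $s$ to $B$, and lift them to homogeneous matrices over $k[x,y]$, keeping $D$ in $\pp$. Consider the one-form
\[\theta=\Tr(s\,\dd D)=(a_0+a_1x+a_2y+a_3x^2+\cdots)\,\dd x+(b_0+b_1x+b_2y+\cdots)\,\dd y.\]
For $v,w\in\La$, the definition of $\lambda$ gives $\lambda(vw-wv)=v_xw_y-v_yw_x$, where the subscripts denote the linear coefficients of the images in $B$. Expanding the trace, we get
\[\lambda\Tr u=\epsilon\sum_{i,j}(-1)^{(d+1)|e_j|}\lambda(s_{ji}D_{ij}-D_{ij}s_{ji})=\epsilon(b_1-a_2).\]

By Lemma 5.2, the pullback of $\theta$ to any formal curve through the origin is divisible by $t^3$. The curves $(t,0)$ and $(0,t)$ give $a_0=a_1=a_3=b_0=b_2=0$. The curves $(t,t)$ and $(t,t^2)$ then give $a_2+b_1=0$ and $a_2+2b_1=0$. So $a_2=b_1=0$, and $\lambda\Tr u=0$.

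In case $(i)$ the category is not CY by Lemma 4.1. Let $\operatorname{char}k=0$, and suppose $F^m\cong[md]$ with $m\ge1$. Naturality with respect to $x\in\End(\La)$ shows that $\nu^m(x)=x+m\delta(x)$ is conjugate to $x$ in $\La$. All commutators of $\La$ lie in $kh$, so $\delta(x)\in kh$. This is impossible, since $hy=0$ while $\lambda(\delta(x)y)=-1$ by \eqref{delta}.

In case $(ii)$, suppose $F\cong[4]$. The components at $\La$ and $\La[2]$ give forms $\lambda_0,\lambda_2$ on $\La_4$ which do not vanish on $h$. By \eqref{nat}, $\lambda_0(gf)=\lambda_2(fg)$ for all $f,g\in\La_2$. Taking $(f,g)=(x,y)$ and $(y,x)$ gives $\lambda_0(h)=-\lambda_2(h)$. Now take $f=x$ and $g\in B^*$ of degree $2$ with $g(x)=1$. Then $gf=fg=h$, so $\lambda_0(h)=\lambda_2(h)$. This is a contradiction, and Lemma 4.1 excludes every other shift. \hfill$\blacksquare$

\begin{cor}
Over every field there is a finite-dimensional local Frobenius algebra which is not symmetric, although its Nakayama functor fixes every perfect complex and every finite-dimensional module up to isomorphism.
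\end{cor}

\begin{proof}
Take $d=n=0$ in Theorem 5.1$(i)$. For modules, apply the result to projective presentations.
\end{proof}

\section{\bf Chains in positive characteristic}

Now let $\operatorname{char}k=p>0$. Take $P=k\langle x,y,a,b\rangle$, $N=2p+1$ and the trivial grading, so that $d=0$ and $\La$ is a finite-dimensional local Frobenius algebra.

\begin{thm}
Every chain in $K^b(\operatorname{proj}\La)$ is $0$-CY, but $K^b(\operatorname{proj}\La)$ is not a CY category.
\end{thm}

\subsection{} We need an invariant which detects $h$ although $h$ is a sum of commutators. Let $O$ be a Cohen ring of $k$ reduced modulo $p^2$. Thus $O/pO=k$, and multiplication by $p$ identifies $k$ with $pO$. Put $\widetilde P=O\langle x,y,a,b\rangle$ and $\widetilde I=\ker(\widetilde P\to B)$. By a trace we mean a linear map vanishing on commutators. The next lemma is the non-vanishing of the class $r^{(p)}$ of [S], for which we give a short proof.

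\begin{lem}
There is a trace $\widetilde\ell\colon\widetilde P\to O$, supported on words of length $2p$, such that $\widetilde\ell(\widetilde I)\subseteq pO$ and $\widetilde\ell(r^p)=-p$.
\end{lem}

\begin{proof}
Let $H$ be the $k$-algebra generated by $x,y$ and a central element $\zeta$, subject to $xy-yx=\zeta$ and $\zeta^2=0$. It has the basis $x^iy^j$, $x^iy^j\zeta$. Let $\ell_0$ be the coefficient of $x^{p-1}y^{p-1}\zeta$. The formulas $[x,x^iy^j]=jx^iy^{j-1}\zeta$ and $[y,x^iy^j]=-ix^{i-1}y^j\zeta$ show that $\ell_0$ is a trace.

Define $\rho\colon P\to M_2(H)$ by
\[x\mapsto xE_{11},\qquad y\mapsto yE_{11},\qquad a\mapsto E_{12},\qquad b\mapsto-\zeta E_{21}.\]
Then $\rho(r)=\zeta E_{22}$, and $\rho(w)_{22}\in k+\zeta H$ for all $w\in P$. Since $\ell_0(\zeta)=0$, the trace $\ell_0\circ\tr\circ\rho$ vanishes on $(r)$. Its component $\ell$ on words of length $2p$ therefore vanishes on $I$. The values of $\ell$ on cyclic words lie in $\mathbb F_p$. Lift them to integers, lifting $0$ to $0$. This defines $\widetilde\ell$, and $\widetilde\ell(\widetilde I)\subseteq pO$.

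Write $r=v+w$ with $v=xy-yx$ and $w=ab-ba$. The mixed terms of $(v+w)^p$ fall into rotation orbits of size $p$. Each is killed by $\rho$, because $\rho(v)$ and $\rho(w)$ are divisible by $\zeta$. Every word in $w^p$ contains $b$ at least twice, so $\widetilde\ell(w^p)=0$. Thus $\widetilde\ell(r^p)=\widetilde\ell(v^p)$.

Put $\alpha=xy$ and $\beta=yx$. Grouping rotation orbits, we find $Q\in\mathbb Z\langle\alpha,\beta\rangle$, homogeneous of degree $p$, such that
\[(\alpha-\beta)^p-\alpha^p+\beta^p\equiv pQ\]
modulo commutators in $\mathbb Z\langle\alpha,\beta\rangle$. As $\widetilde\ell(\alpha^p)=\widetilde\ell(\beta^p)$, we get $\widetilde\ell(v^p)=p\,\ell(Q)$. In $H$ the elements $\beta$ and $\alpha=\beta+\zeta$ commute. So $Q$ becomes the value of the integral polynomial $(\zeta^p-(\beta+\zeta)^p+\beta^p)/p$, which is $-\beta^{p-1}\zeta$. Hence $\ell(Q)=-1$.
\end{proof}

\begin{lem}
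There is a function $\chi$ from square matrices over $\La$ to $O$ such that:

$(i)$ $\chi(fg)=\chi(gf)$ for rectangular matrices $f,g$;

$(ii)$ the value of $\chi$ on a block triangular matrix is the sum of its values on the diagonal blocks, and $\chi(0)=0$;

$(iii)$ $\chi(u+\psi)=\chi(u)-p\,(\lambda\tr\psi)^p$ if $\psi$ has entries in $B^*$.
\end{lem}

\begin{proof}
For a square matrix $v$ over $\widetilde P$, put $T(v)=\widetilde\ell(\tr v^p)$. Let $z$ have entries in $\widetilde I$. The mixed terms of $(v+z)^p$ form rotation orbits of size $p$, and their traces lie in $\widetilde I$. So $T(v+z)=T(v)+T(z)$. In particular, $T$ is additive on matrices over $\widetilde I$, and it vanishes on those with a single off-diagonal entry.

An element of $\widetilde I$ is the sum of a scalar multiple of $r$, a multiple of $p$, and an element of $\widetilde I$ involving only words of length $\ge3$. The function $T$ vanishes on the last two. By Lemma 6.2,
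\begin{equation}\label{T}
T(v+z)=T(v)-p\,(\tr c(z))^p,
\end{equation}
where $c$ is applied to the entries reduced modulo $p$.

Let $\pi\colon\widetilde P\to\La$ be the natural map. Write a square matrix over $\La$ as $u=\pi(v)+\psi$, with $\psi$ over $B^*$, and define
\[\chi(u)=T(v)-p\,(\lambda\tr\psi)^p.\]
Any other choice has the form $(v+z,\psi-c(z)h)$, so $\chi$ is well defined by \eqref{T}. Property $(iii)$ is clear, and $(ii)$ follows by choosing $v$ and $\psi$ block triangular. Property $(i)$ holds because $\widetilde\ell$ is a trace, $(B^*)^2=0$, and $\lambda(w\psi)=\lambda(\psi w)$ for $w\in\La$, $\psi\in B^*$.
\end{proof}

\subsection{} {\bf Proof of Theorem 6.1.} The category is not CY by Lemma 4.1. We verify the hypothesis of Lemma 4.2 for every $n$. Write
\[u=Ds+sD=u_0+\psi,\]
with $u_0\in\uu$ and $\psi$ over $B^*$, both of degree zero. Then $\lambda\Tr u=\lambda\Tr\psi$. A superscript $j$ denotes the component on $X^j$.

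If $f,g$ are square matrices with $gf=0$, then Lemma 6.3 gives
\[\chi(f+g)=\chi\left(\begin{pmatrix}f&1\end{pmatrix}\begin{pmatrix}1\\g\end{pmatrix}\right)=\chi\mat f1{gf}g=\chi(f)+\chi(g).\]
Since $(sD)(Ds)=0$, we obtain
\[\chi(u^j)=\chi((Ds)^j)+\chi((sD)^j)=\chi((Ds)^j)+\chi((Ds)^{j+1}).\]
Hence $\sum_j(-1)^j\chi(u^j)=0$. On the other hand, $u_0^j$ is strictly triangular, so $\chi(u^j)=-p\,(\lambda\tr\psi^j)^p$. Summing, we get $p\,(\lambda\Tr\psi)^p=0$ in $O$. Therefore $\lambda\Tr u=0$. \hfill$\blacksquare$

\section{\bf Calabi-Yau dimensions over self-injective Nakayama algebras}

We return to single objects. Put $\tau=F[-1]$. By [CZ], Theorem 4.2, a minimal $d$-CY object is the direct sum of the objects in a finite orbit of $G=\tau[1-d]$ on the indecomposables.

\begin{prop}
Let $X$ be a minimal $d$-CY object and $M$ an indecomposable summand of $X$. Define $m\ge0$ by
\[m\mathbb Z=\{b+a(d-1):\ a,b\in\mathbb Z,\ \tau^aM[b]\cong M\}.\]
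Then $X$ is $e$-CY if and only if $e-d\in m\mathbb Z$.
\end{prop}

\begin{proof}
Since $FX\cong X[d]$, the object $X$ is $e$-CY if and only if $X[e-d]\cong X$. The shift permutes the $G$-orbits. So this holds if and only if $G^aM[e-d]\cong M$ for some $a$, that is, $\tau^aM[b]\cong M$ with $b=e-d-a(d-1)$.
\end{proof}

Let $\La(n,t)$ be the path algebra of the oriented cycle with $n$ vertices, modulo the paths of length $t\ge2$. Let $S_i^l$ be its indecomposable module with top at $i\in\mathbb Z/n\mathbb Z$ and length $l<t$. The CY dimension of a CY module is the least $e\ge0$ for which it is $e$-CY in the stable category.

\begin{thm}
Let $X$ be a minimal $d$-CY module over $\La(n,t)$ having $S_i^l$ as a summand. Then the CY dimension of $X$ is the least non-negative residue of $d$ modulo
\[m=\begin{cases}\gcd\bigl(n(d-1),\ t(d-1)+2\bigr)&\text{if }2l\ne t,\\ \gcd\bigl(n,\ l(d-1)+1\bigr)&\text{if }2l=t.\end{cases}\]
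\end{thm}

\begin{proof}
By [CZ], (5.1) and (5.2), we have $\tau S_i^l\cong S_{i+1}^l$ and $S_i^l[1]\cong S_{i+l-t}^{t-l}$. So the group of pairs $(a,b)$ with $\tau^aS_i^l[b]\cong S_i^l$ is generated by $(n,0)$ and $(t,2)$ if $2l\ne t$, and by $(n,0)$ and $(l,1)$ if $2l=t$. Apply Proposition 7.1, noting that $d-1$ is prime to $l(d-1)+1$.
\end{proof}

For $n=2$, $t=4$ and $d=3$, the formula gives dimension $1$ for $l=1,3$ and dimension $0$ for $l=2$. These are the values found in [CZ], Remark 5.6.

\end{document}
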